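# Unbiased and minimax inference of the mutual information under unknown interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver with $N$ antennas knows its channel and observes $M$ samples of Gaussian interference with unknown covariance. Kammoun, Couillet, Najim and Debbah constructed a G-estimator of the mutual information, and proved it consistent and asymptotically Gaussian for well-conditioned matrices when $M/N$ stays in a compact subset of $(1,\infty)$. We show that averaging their estimator over exponential weights makes it exactly unbiased for every $M\ge N$, every channel and every covariance. We compute the variance of the new estimator and prove that it is exactly minimax. For $M<N$, there is no unbiased estimator and the minimax risk is infinite. Finally, for both estimators we give a necessary and sufficient condition for Gaussian fluctuations, with an error bound whose worst-case order $(M-N+1)^{-1/2}$ is optimal.

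## I. Introduction

A receiver that selects a frequency band must predict the rate of each band from a short observation of the interference. When the number $M$ of samples is comparable to the number $N$ of antennas, substituting the sample covariance matrix into the mutual information formula produces a large bias.

G-estimation [2], [3] removes the leading part of such biases. It was applied to MIMO capacity in [4], and to unknown interference by Kammoun, Couillet, Najim and Debbah [1]. Theorem 2 of [1] establishes consistency when all dimensions grow proportionally, $\liminf M/N>1$, the channel is bounded, and the interference spectrum is bounded above and below. Theorem 4 of [1] is a central limit theorem (CLT). It further requires the channel rank to stay between $cN$ and $(1-c)N$, and the nonzero channel singular values to stay away from zero. Later work treats distances between covariance matrices, again in the proportional limit [5], [6].

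The finite-sample results we know of concern simpler targets. Polynomial spectral functionals have unbiased estimators [7], as does the log-determinant of a covariance matrix [8]. For the latter, Cai, Liang and Zhou [9] proved a CLT whenever the sample size is at least the dimension, together with upper and lower minimax bounds. These arguments use Bartlett's decomposition into independent terms, which does not apply directly to the mutual information.

In this article we solve the problem of [1] at every finite size, with no condition on the channel or the covariance. We construct the minimum variance unbiased estimator, compute its variance, and determine the minimax risk. We then find the exact range of the CLT, for the new estimator and for that of [1].

Several ingredients are classical. Unbiasedness rests on the law of the output SINR of an MMSE receiver, due to Gao, Smith and Clark [10]. Exponential weights are the device of the Bayesian bootstrap [11]. The variance is obtained by summing Bhattacharyya's series [12] with the Faraut–Korányi expansion [13]. The minimax lower bound is a Hunt–Stein argument [15]. The Gaussian approximation uses the Brascamp–Lieb inequality [16] and a recursion in the spirit of Bolthausen [17].

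Section II sets out the model. Section III deals with bias and risk, and Section IV with fluctuations. Section V gives examples and Section VI concludes. The longer proofs are in the appendices.

*Notations.* $X^*$ is the conjugate transpose, $\|X\|$ the spectral or Euclidean norm, and $\|X\|_k$ the $L^k$ norm. $\Gamma_k$ denotes a sum of $k$ independent standard exponential variables, with $\Gamma_0=0$. The digamma function is $\psi$. The Wasserstein distance $\mathcal W(X,X')$ is the supremum of $|\mathbb Eh(X)-\mathbb Eh(X')|$ over 1-Lipschitz $h$. The letters $c,C,d_0$ denote positive absolute constants, whose values may change.

## II. System model and problem setting

### A. System model

There are $T$ independent slots. In slot $t$, the receiver knows a channel matrix $H_t$ with $N$ rows and rank $p_t$. It observes $Y_t\in\mathbb C^{N\times M}$, whose columns are independent $\mathcal{CN}(0,\Sigma_t)$ vectors. The matrix $\Sigma_t$ is unknown, positive definite and otherwise arbitrary. The target is
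$$
\mathcal I=\frac1{NT}\sum_{t=1}^TJ_t,\qquad J_t=\log\det(H_tH_t^*+\Sigma_t)-\log\det\Sigma_t .
$$

When working in one slot we drop the index $t$ and put
$$
d=M-N,\quad A=\Sigma^{-1/2}HH^*\Sigma^{-1/2},\quad B=A(I+A)^{-1},\quad b_k=\operatorname{tr}B^k .
$$
Thus $J=\sum_i\log(1+a_i)$, where the $a_i$ are the eigenvalues of $A$.

### B. The G-estimator

Let $M\ge N$, and let $\omega_1,\dots,\omega_N\ge0$ be the eigenvalues of the observable matrix $HH^*(YY^*)^{-1}$. For weights $g\ge0$ and $e\in[0,\infty)^N$, define
$$
\Psi(g,e)=\sup_{x>0}\Big\{g\log\frac xg+g-x+\sum_{i=1}^Ne_i\log(1+x\omega_i)\Big\},\tag{1}
$$
where the first term is zero if $g=0$. The G-estimator of [1] is
$$
\hat J_G=\Psi(d,\mathbf 1),\qquad \hat{\mathcal I}_G=\frac1{NT}\sum_t\hat J_{G,t}.
$$
Indeed, for $d\ge1$ the maximizer solves $\hat x=d+\sum_i\hat x\omega_i/(1+\hat x\omega_i)$, which is the fixed-point equation of [1, Theorem 2] for $\hat y=\hat x/M$. Formula (1) extends the definition to $d=0$.

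For $d\geq1$, the one-slot asymptotic variance of [1, Theorem 4] reads
$$
\theta_d=\log\frac{(d+b_1)^2}{d(d+2b_1-b_2)}=\log\Big(1+\frac{b_2+b_1^2/d}{d+2b_1-b_2}\Big).\tag{2}
$$

## III. Bias and risk of the mutual information estimators

### A. An unbiased estimator

Let $G\sim\Gamma_d$ and $E_1,\dots,E_N\sim\Gamma_1$ be independent of each other and of the data. Write $\mathbb E_w$ for expectation over these weights only. We define
$$
\hat J_U=\mathbb E_w\,\Psi(G,E),\qquad \hat{\mathcal I}_U=\frac1{NT}\sum_t\hat J_{U,t}.
$$
The derivative in $x$ of the weighted objective in (1) is $q(x)-1$, where
$$
q(x)=\frac Gx+\sum_i\frac{E_i\omega_i}{1+x\omega_i}.
$$
The following lemma is the formula of [10] in our notation.

**Lemma 1.** *Let $x,z>0$, and let $\nu_z$ be a sum of independent Bernoulli variables with parameters $a_i/(a_i+z)$. Jointly over the data and the weights,*
$$
\mathbb P(q(x)>z)=\mathbb P(\Gamma_{d+\nu_z}>xz).
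$$

*Proof.* See Appendix A. ∎

Let $x^*$ be the maximizer in $\Psi(G,E)$ when $d\ge1$. Since $x^*>x$ exactly when $q(x)>1$, the lemma gives
$$
x^*\sim\Gamma_{d+\nu_1},\qquad \mathbb Ex^*=d+b_1.\tag{3}
$$

**Theorem 1 (Exact unbiasedness).** *For all $M\ge N$, $H$ and $\Sigma$,*
$$
\hat J_U\ge0,\qquad \mathbb E\hat J_U=J,\qquad |\hat J_U-\hat J_G|\le1 .
$$
*Moreover, $\hat{\mathcal I}_U$ has the smallest variance among unbiased estimators of $\mathcal I$, at every value of the parameters.*

*Proof.* The proof has three steps.

1) At $x=G$, the objective in (1) equals $\int_0^G(q(y)-G/y)\,dy$. It then increases for as long as $q>1$. Hence
$$
\Psi(G,E)=\int_0^\infty\big[(q(x)-1)_+-(G/x-1)_+\big]dx,\tag{4}
$$
and this also holds for $G=0$. The integrand equals $\int_1^\infty(\mathbf 1_{q(x)>z}-\mathbf 1_{G>xz})\,dz$, an integral of nonnegative terms. Tonelli's theorem and Lemma 1 give
$$
\mathbb E\Psi(G,E)=\int_1^\infty\frac{\mathbb E\nu_z}{z}\,dz=\sum_i\int_1^\infty\frac{a_i\,dz}{z(a_i+z)}=J .
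$$

2) The statistic $(Y_tY_t^*)_{t\le T}$ is complete and sufficient. The minimum variance property follows from the Lehmann–Scheffé theorem.

3) Assume $H\ne0$, since otherwise both estimators vanish. Formula (4) also holds for deterministic weights. Thus $\hat J_U-\hat J_G$ is the difference between
$$
\int_0^\infty\big[\mathbb E_w(q(x)-1)_+-(\mathbb E_wq(x)-1)_+\big]dx\tag{5}
$$
and the same integral at $\omega=0$. It suffices to show that (5) lies in $[0,1]$. It is nonnegative by Jensen's inequality.

Given the data, $q(x)$ is a sum of independent exponential variables with rates $x$ and $x+1/\omega_i$. Its density is therefore proportional to $e^{-xz}f(z)$, with $f$ independent of $x$. So $F(x)=\mathbb P_w(q(x)\le1)$ satisfies $F'=\operatorname{Cov}_w(q,\mathbf 1_{q>1})$.

If $\mathbb E_wq\le1$, the integrand in (5) is at most $\mathbb E_w[(q-\mathbb E_wq)\mathbf 1_{q>1}]=F'$. If $\mathbb E_wq>1$, it equals $\mathbb E_w(1-q)_+\le\mathbb E_w[(\mathbb E_wq-q)\mathbf 1_{q\le1}]=F'$. Since $\int F'\le1$, the proof is complete. ∎

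*Remark 1.* Each draw of the weights requires one scalar concave maximization. By step 1, an average over any finite number of draws is also unbiased. The results below concern the exact average.

### B. Variance and minimax risk

For $\sigma,\tau>0$, put
$$
\Pi(X)=\frac{\det(I-(1-e^{-\sigma})X)}{\det(I+(e^\tau-1)X)} .
$$

**Theorem 2 (Exact variance).** *For all $M\ge N$, $H$ and $\Sigma$, the variance of $\hat J_U$ is*
$$
v_d=\int_0^\infty\!\!\int_0^\infty\frac{e^{-d(\sigma+\tau)}}{4\sinh^2\frac{\sigma+\tau}2}\big[1-2\Pi(B)+\Pi(2B-B^2)\big]\,d\sigma\,d\tau.\tag{6}
$$
*It satisfies $v_d\le\sum_{j=1}^p\psi'(d+j)$, where $p=\operatorname{rank}H$. For $d\ge d_0$, it also satisfies $|v_d-\theta_d|\le C\theta_d/d$.*

*Proof.* See Appendix B. ∎

The upper bound cannot be improved by allowing bias.

**Theorem 3 (Exact minimax risk).** *Fix $H_1,\dots,H_T$, not all zero. If $M\ge N$, then*
$$
\inf_\delta\ \sup_{\Sigma_1,\dots,\Sigma_T}\mathbb E(\delta-\mathcal I)^2=\frac1{N^2T^2}\sum_{t=1}^T\sum_{j=1}^{p_t}\psi'(M-N+j),
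$$
*and $\hat{\mathcal I}_U$ attains the infimum. If $M<N$, the minimax risk is infinite and $\mathcal I$ has no unbiased estimator.*

*Proof.* See Appendix C. ∎

Since $\sum_{j\le N}\psi'(j)\le3+\log N$, Theorems 1 and 2 give the following. The almost sure statement follows from the Borel–Cantelli lemma.

**Corollary 1.** *For all $M\ge N$, $T$, $H_t$ and $\Sigma_t$,*
$$
\|\hat{\mathcal I}_U-\mathcal I\|_2\le\frac1N\sqrt{\frac{3+\log N}T},\qquad|\hat{\mathcal I}_G-\hat{\mathcal I}_U|\le\frac1N .
$$
*In particular, both estimators are almost surely consistent along any sequence of models indexed by $N$ with $M\ge N$.*

Thus [1, Theorem 2] holds with its proportionality and boundedness assumptions replaced by $M\ge N$.

## IV. Fluctuations of the estimators

We first sharpen the comparison between the two estimators.

**Lemma 2.** *For all $M\ge N$,*
$$
\mathbb E|\hat J_U-\hat J_G|\le\frac C{\sqrt{d+1}}\min\Big(1,\frac{b_1}{d+1}\Big).
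$$

*Proof.* See Appendix D. ∎

**Theorem 4 (Gaussian approximation).** *Let $M\ge N$ and $H\ne0$, and let $\hat J$ be either $\hat J_U$ or $\hat J_G$.*

1) *We have*
$$
\mathcal W\Big(\frac{\hat J-J}{\sqrt{v_d}},\ \mathcal N(0,1)\Big)\le\frac C{\sqrt{(d+1)(1+v_d)}} .
$$

2) *Along any sequence of models, $(\hat J-J)/\sqrt{v_d}$ converges in law to $\mathcal N(0,1)$ if and only if*
$$
M-N+\operatorname{tr}\big[HH^*(HH^*+\Sigma)^{-1}\big]=d+b_1\longrightarrow\infty .
$$

*Proof.* See Appendix E. ∎

The quantity $d+b_1$ is $My_{N,t}$ in the notation of [1]. The criterion covers $M=N$, full-rank channels, bounded $N$, and vanishing or diverging signal-to-noise ratios.

**Corollary 2.** *Suppose that $M\ge N$, all $H_t\ne0$, and $\min_t(d+b_{1,t})\to\infty$. Then, with no restriction on $T$,*
$$
\frac{NT(\hat{\mathcal I}_U-\mathcal I)}{(\sum_tv_{d,t})^{1/2}}\xrightarrow{\ \mathcal D\ }\mathcal N(0,1).
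$$
*The same holds for $\hat{\mathcal I}_G$ if $T$ is bounded. If $d\ge1$, one may replace $v_{d,t}$ by $\theta_{d,t}$.*

*Proof.* The standardized errors of $\hat J_{U,t}$ have unit variance and converge in law, uniformly in $t$. They therefore converge uniformly in the quadratic Wasserstein distance. Coupling the slots independently gives the first claim. The second follows from Theorem 4, since $T$ is bounded.

If $d\to\infty$, then $v_d/\theta_d\to1$ by Theorem 2. If $d$ is bounded, then $b_1\to\infty$. For any fixed large $m$, both $v_d-v_m$ and $\theta_d-\theta_m$ stay bounded, by (11) below and (2), while $\theta_m\to\infty$. Letting $m$ grow gives $v_d/\theta_d\to1$ again. ∎

## V. Examples

*One antenna and one sample.* Let $w=1/\omega_1$. Formulas (4) and (1) give
$$
\hat J_U=\int_w^\infty\frac{e^{-y}}y\,dy,\qquad\hat J_G=(w-1-\log w)\mathbf 1_{w<1}.
$$
Jensen's inequality gives $\hat J_G\le\hat J_U$, and the inequality is strict for $w\ge1$. So the G-estimator is biased. Over identical slots it remains inconsistent as $T\to\infty$, whereas $\hat{\mathcal I}_U$ is consistent.

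*Optimality of the rate.* Let $N=1$ and $a_1\to\infty$. Then $\hat J_U=\log\omega_1+\psi(d+1)+o(1)$, so $\hat J_U-J$ converges in law to $\psi(d+1)-\log\Gamma_{d+1}$, and $v_d\to\psi'(d+1)$. After standardization, this limit $X$ has third cumulant asymptotic to $d^{-1/2}$, and its higher cumulants contribute $O(1/d)$ to $\log\mathbb Ee^{\mathrm iX}$. Hence $|\mathbb E\sin X|\sim e^{-1/2}/(6\sqrt d)$. The order $d^{-1/2}$ in Theorem 4 therefore cannot be improved uniformly over channels.

## VI. Conclusion

Under unknown complex Gaussian interference, the mutual information has an explicit unbiased and minimax estimator when $M\ge N$, and no estimator of bounded risk when $M<N$. This estimator and the G-estimator have Gaussian fluctuations exactly when $M-N+\operatorname{tr}B$ diverges.

The exact identities use the complex Gaussian model, and we do not treat other distributions. The negative result for $M<N$ concerns unrestricted covariances and does not rule out consistent estimation under prior spectral bounds.

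## Appendix A. Proof of Lemma 1

By continuity we may assume that $A$ is invertible. Put $c_i=1/a_i$ and $X=\Sigma^{-1/2}Y$. The matrix $R=xI_M+X^*A^{-1}X$ has the eigenvalue $x$ with multiplicity $d$, and the eigenvalues $x+1/\omega_i$. Hence $q(x)$ has the law of $\xi^*R^{-1}\xi$, with $\xi$ an independent standard complex Gaussian vector. Moreover, $R=xI+\sum_ic_ih_ih_i^*$ with independent standard complex Gaussian vectors $h_i$.

Given $R$, the vector $R^{-1/2}\xi$ has density $\pi^{-M}\det R\,e^{-\zeta^*R\zeta}$. By unitary invariance, the density of $q(x)$ at $z$ is
$$
\frac{z^{M-1}}{(M-1)!}\,\mathbb E\big[\det R\;e^{-zR_{11}}\big].
$$
The exponential contributes the factor $e^{-xz}\prod_i(1+c_iz)^{-1}$, and changes the variance of $h_{i1}$ to $(1+c_iz)^{-1}$.

Expand $\det R$ by the Cauchy–Binet formula. A minor formed from the vectors $h_i$, $i\in S$, with $|S|=k$, has mean square $k!$ if it avoids the first coordinate. Otherwise its mean square is $(k-1)!\sum_{i\in S}(1+c_iz)^{-1}$. The density is thus
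$$
\sum_S\frac{\prod_{i\in S}c_iz}{\prod_i(1+c_iz)}\,e^{-xz}\Big[\frac{x(xz)^{M-1-k}}{(M-1-k)!}+\frac{(xz)^{M-k}}{(M-k)!}\sum_{i\in S}\frac1{z(1+c_iz)}\Big],
$$
with $1/(-1)!=0$.

This is the derivative in $z$ of $\mathbb P(P+N-\nu_z\ge M)$, where $P$ is an independent Poisson variable of mean $xz$. That probability vanishes at $z=0$. Consequently $\mathbb P(q(x)>z)=\mathbb P(P<d+\nu_z)=\mathbb P(\Gamma_{d+\nu_z}>xz)$. ∎

## Appendix B. Proof of Theorem 2

### A. The exact formula

For Hermitian $Z$ with $\|Z\|<1$, replace $\Sigma$ by $\Sigma^{1/2}(I+Z)\Sigma^{1/2}$. With $\bar B=I-B$, this changes $J$ by
$$
F_B(Z)=\log\det(I+\bar BZ)-\log\det(I+Z).
$$

**Lemma 3.** *Let $0\preceq B\preceq I$ with $B\neq0$, and let $X$ have $M$ independent $\mathcal{CN}(0,I+Z)$ columns, where $\|Z\|<1$. If $M\ge N$, some function of $XX^*$ is unbiased for $F_B(Z)$ and has variance (6) at $Z=0$. If $M<N$, then $F_B(Z)$ has no unbiased estimator.*

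*Proof.* We use the following facts from [13, Chapters XI–XII] and [14, Chapter I]. Equip the real polynomials on Hermitian $N\times N$ matrices with the inner product $\langle P,Q\rangle=P(\partial)Q(0)$, where $\partial$ is the gradient for the trace form. They decompose orthogonally into spaces $\mathcal P_\lambda$, indexed by partitions with at most $N$ parts. The reproducing kernel of $\mathcal P_\lambda$ is $s_\lambda(ZZ')/h_\lambda$, where $s_\lambda$ is the Schur polynomial of the eigenvalues and $h_\lambda$ is the product of hook lengths. Also,
$$
\det(I-ZZ')^{-M}=\sum_\lambda[M]_\lambda\frac{s_\lambda(ZZ')}{h_\lambda},\qquad[M]_\lambda=\prod_{(k,l)\in\lambda}(M+l-k).
$$
For the hook $(i|j)=(i+1,1^j)$, we have $h_{(i|j)}=(i+j+1)\,i!\,j!$. Finally,
$$
\log\det(I+X)=\sum_{i,j}\frac{(-1)^is_{(i|j)}(X)}{i+j+1},\qquad
\frac{\det(I+wX)}{\det(I-uX)}=1+(u+w)\sum_{i,j}u^iw^js_{(i|j)}(X).\tag{7}
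$$

Let $L_Z$ be the likelihood ratio with respect to $Z=0$. A Gaussian integral gives $\mathbb E_0L_ZL_{Z'}=\det(I-ZZ')^{-M}$. For $P\in\mathcal P_\lambda$, put $\phi_P=P(\partial)L_Z|_{Z=0}$, which is a polynomial in $XX^*$. Differentiating gives
$$
\mathbb E_Z\phi_P=[M]_\lambda P(Z),\qquad\mathbb E_0\phi_P\phi_Q=[M]_\lambda\langle P,Q\rangle.\tag{8}
$$
By (7), $F_B$ has components only on hooks, namely
$$
F_{(i|j)}(Z)=\frac{(-1)^i}{i+j+1}\big[s_{(i|j)}(\bar BZ)-s_{(i|j)}(Z)\big].
$$

Suppose $M<N$. Then $[M]_{1^N}=0$, so $\phi_{\det}=0$ by (8). An unbiased estimator $\delta$ would give $\langle\det,F_{1^N}\rangle=\mathbb E_0\delta\phi_{\det}=0$. This is impossible, because $F_{1^N}=N^{-1}(\det\bar B-1)\det Z$ and $\det\bar B<1$.

Suppose $M\ge N$. By (8) and the reproducing property, the orthogonal series $\sum_\lambda\phi_{F_\lambda}/[M]_\lambda$ has squared norm
$$
\sum_{i,j}c_{ij}\big[s_{(i|j)}(\bar B^2)-2s_{(i|j)}(\bar B)+s_{(i|j)}(I)\big],\qquad c_{ij}=\frac{i!\,j!\,(M-j-1)!}{(i+j+1)(M+i)!}.\tag{9}
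$$
Each bracket is nonnegative, being a multiple of a squared norm. Telescoping and two beta integrals give
$$
c_{ij}=\sum_{m\ge M}\frac{i!\,j!\,(m-j-1)!}{(m+i+1)!}=\int_0^1\!\!\int_0^\infty\frac{u^iw^j}{u+w}\Big(\frac{1-u}{1+w}\Big)^Mdw\,du .
$$
Insert this in (9) and sum under the integral using (7). Substitute $1-u=e^{-\tau}$ and $1+w=e^\sigma$, and write $r=\sigma+\tau$. Then
$$
\frac{du\,dw}{(u+w)^2}=\frac{d\sigma\,d\tau}{4\sinh^2(r/2)},\qquad\frac{\det(I+w(I-X))}{\det(I-u(I-X))}=e^{Nr}\,\Pi(X),
$$
so (9) equals (6).

The function $\Pi$ decreases in each eigenvalue. Hence the bracket in (6) is at most $1-\Pi(B)\le1-e^{-pr}$, with $p=\operatorname{rank}B$, and equality holds if $B$ is a projection. Moreover,
$$
\int_0^\infty\frac{re^{-dr}(1-e^{-pr})}{4\sinh^2(r/2)}\,dr=\sum_{j=1}^p\psi'(d+j).\tag{10}
$$
So the series converges in $L^2$. Since $L_Z\in L^2$, its mean under $Z$ is $F_B(Z)$. ∎

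By completeness on the open set $\|Z\|<1$, the estimator of Lemma 3 coincides with $\hat J_U-J$. This proves (6) and the upper bound in Theorem 2.

### B. Comparison with $\theta_d$

Assume $B\ne0$. Write the bracket in (6) as $\Phi(y_1,y_2)$, where
$$
\Phi(y_1,y_2)=1-2e^{-y_1}+e^{y_2-2y_1},\qquad y_1=-\log\Pi(B),\qquad y_2=\log\frac{\Pi(2B-B^2)}{\Pi(B)^2}.
$$
Put $\alpha=1-e^{-\sigma}$ and $\alpha'=e^\tau-1$. With sums over the eigenvalues $b$ of $B$,
$$
y_1=\sum_b\log\frac{1+\alpha'b}{1-\alpha b},\qquad
y_2=\sum_b\Big[\log\Big(1+\frac{\alpha(1-\alpha)b^2}{(1-\alpha b)^2}\Big)+\log\Big(1+\frac{\alpha'(1+\alpha')b^2}{1+\alpha'(2b-b^2)}\Big)\Big].
$$
We have $0\le y_2\le y_1$, the second inequality by monotonicity of $\Pi$. Also $y_k\le2e^{2r}b_k$ for all $r$, and $y_k=rb_ke^{O(r)}$ for $r\le1$.

On the region $0<y_2\le y_1$, the identity $\Phi=(1-e^{-y_1})^2+e^{-2y_1}(e^{y_2}-1)$ shows that $\Phi$ is comparable to $\min(1,y_1^2+y_2)$. Direct differentiation shows that $|y_k\partial_k\Phi|\le C\Phi$ there. So $\log\Phi$ is Lipschitz in $(\log y_1,\log y_2)$.

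Put $\Phi_0(r)=\Phi(rb_1,rb_2)$. For $r\le1$, the integrand of (6) is therefore $e^{-dr}r^{-2}\Phi_0(r)(1+O(r))$. Frullani's integral gives
$$
\theta_d=\int_0^\infty e^{-dr}\,\Phi_0(r)\,\frac{dr}r .
$$
Integrating over $[1/d,2/d]$ shows that $\theta_d\ge c\Phi_0(1/d)$, whence $\Phi_0(r)\le C(1+d^2r^2)\theta_d$. The $O(r)$ error thus contributes at most $C\theta_d/d$.

For $r\ge1$, both $\Phi(y_1,y_2)$ and $\Phi_0(r)$ are at most $Cd^2e^{4r}\theta_d$. This range contributes at most $Cd^2e^{-d}\theta_d$ when $d\ge d_0$. The theorem follows. ∎

We record two consequences, for fixed $B$ and all integers $m\ge0$:
$$
0\le v_m-v_{m+1}\le\frac{C\min(1,v_m)}{m+1},\tag{11}
$$
$$
c\log\Big(1+\frac{b_1^2}{(m+1)(m+1+b_1)}\Big)\le v_m\le C\big(1+\log(1+b_1)\big).\tag{12}
$$
Indeed, $\Phi\le1$ and (10) give $v_m-v_{m+1}\le\psi'(m+1)$. Formula (2) and concavity of the logarithm give $\theta_{m+1}\ge(1+1/m)^{-2}\theta_m$, so $v_m-v_{m+1}\le Cv_m/m$ for large $m$. This proves (11). For (12), use $\frac12\theta_{m+d_0}\le v_m\le C+2\theta_{d_0}$.

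## Appendix C. Proof of Theorem 3

Theorems 1 and 2 give the upper bound. For $M<N$, Lemma 3 excludes unbiased estimators: fix the parameters of all slots but one with $H_t\neq0$, and integrate out their data.

For the lower bound, suppose $\delta$ estimates $\sum_tJ_t$ with risk at most $R<\infty$ everywhere. By Jensen's inequality we may take $\delta$ nonrandomized. Write $H_tH_t^*=K_tK_t^*$, with $K_t$ of size $N\times p_t$, and put
$$
\vartheta(\Sigma)=\sum_t\log\det(K_t^*\Sigma_t^{-1}K_t)=\lim_{\varepsilon\to0}\sum_t\big[J_t(\varepsilon\Sigma_t)+p_t\log\varepsilon\big].
$$
At each parameter, the estimators $\delta(\sqrt\varepsilon\,Y)+\sum_tp_t\log\varepsilon$ of $\vartheta$ have risks with upper limit at most $R$.

Let $\mathcal K$ be the set of estimators of $\vartheta$ with risk at most $R$ everywhere, modulo null sets. Give it the weak topology of $L^2_{\rm loc}$. Each risk is lower semicontinuous, and a bound on one risk implies relative compactness. Hence $\mathcal K$ is nonempty, convex and compact.

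In each slot, choose an orthonormal basis whose first $p_t$ vectors span the range of $H_t$. Consider the product of the groups of invertible upper triangular matrices in these bases. This group is solvable and acts transitively on the parameters. Moreover, $\vartheta(g\Sigma g^*)=\vartheta(\Sigma)-\chi(g)$, where $\chi(g)=\sum_t\sum_{j\le p_t}\log|(g_t)_{jj}|^2$.

The continuous affine maps $\delta\mapsto\delta(g\,\cdot)+\chi(g)$ preserve $\mathcal K$. By the Markov–Kakutani theorem, commuting continuous affine self-maps of a nonempty compact convex set have a common fixed point. Applying it along the derived series gives a fixed point for the whole group. By transitivity, this estimator has constant bias. Subtracting the bias gives an unbiased estimator of $\vartheta$ with variance at most $R$.

The local variation of the $t$-th term of $\vartheta$ is $F_B$, with $B$ the projection of rank $p_t$ onto the range of $A_t$. If $M<N$, this contradicts Lemma 3. If $M\ge N$, then Lemma 3, the Lehmann–Scheffé theorem and (10) give $R\ge\sum_t\sum_{j\le p_t}\psi'(d+j)$. ∎

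## Appendix D. Proof of Lemma 2

Here and in Appendix E we use two facts about independent standard exponential variables.

- A centered linear combination has $L^k$ norm at most $C_k$ times its standard deviation, by Rosenthal's inequality.
- A weighted mean with weights at most $1/n$ has negative moments no larger than those of $\Gamma_n/n$. This follows from convexity, since the weight vector is a mixture of vectors with $n$ entries equal to $1/n$.

Only finitely many moments are needed, and $d_0$ is chosen accordingly.

Suppose first that $d<d_0$. Theorem 1 settles the case $b_1>1/2$. If $b_1\le1/2$, then $J\le2b_1$. The function $\Psi$ is convex in $e$ and, by (4), nondecreasing in $g$. So $\hat J_U\ge\mathbb P(G\ge d)\hat J_G$, and $\mathbb E(\hat J_U+\hat J_G)\le Cb_1$.

Now let $d\ge d_0$ and condition on the data. Write $G=E_{N+1}+\dots+E_M$. Put $\beta_j=\hat x\omega_j/(1+\hat x\omega_j)$ for $j\le N$, and $\beta_j=1$ for $j>N$. The substitution $x=\hat x(1+u)$ in (1) gives
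$$
\hat J_U-\hat J_G=\mathcal G(\beta_1,\dots,\beta_N)-\mathcal G(0),
$$
where
$$
\mathcal G=\mathbb E_w\max_{u>-1}\Theta(u),\qquad\Theta(u)=\sum_{j=1}^M\big[E_j\log(1+\beta_ju)-\beta_ju\big].
$$
We estimate the gradient of $\mathcal G$ at an arbitrary point of $[0,1]^N$. Let $u^*$ be the maximizer, $V=\sum_{j\le M}\beta_j^2$, and $h(y)=y-\log(1+y)$.

We have $\mathbb E_we^{u\Theta'(u)}=e^{-\sum_jh(\beta_ju)}$. This bounds $\mathbb P_w(u^*>u)$ for $u>0$, and $\mathbb P_w(u^*<u)$ for $u<0$. The sum in the exponent is at least $cV\min(u^2,|u|)$ and at least $d\,h(u)$. Consequently,
$$
\|u^*\|_k\le C_kV^{-1/2},\qquad\|(1+u^*)^{-1}\|_k\le C_k .
$$
Put $U=\Theta'(0)$, so that $\mathbb E_wU^2=V$. Then $u^*=U/\tilde V$, with $\tilde V=\sum_jE_j\beta_j^2/(1+\beta_ju^*)$. Each $1+\beta_ju^*$ lies between $1$ and $1+u^*$. It follows that
$$
1+\beta_iu^*,\qquad\tilde V/V,\qquad|\Theta''(u^*)|/V,
$$
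and their reciprocals, are all $1+O(V^{-1/2})$ in $L^k$.

The envelope theorem and the identity $\mathbb E[(E_i-1)f(E_i)]=\mathbb E[E_if'(E_i)]$ give
$$
\partial_i\mathcal G=\beta_i\,\mathbb E_w\Big[\frac{E_i}{(1+\beta_iu^*)^3|\Theta''(u^*)|}-\frac{(u^*)^2}{1+\beta_iu^*}\Big].
$$
By Hölder's inequality, both terms have expectation $V^{-1}+O(V^{-3/2})$. Hence $|\partial_i\mathcal G|\le C\beta_iV^{-3/2}$. Integrating along the segment from $0$ yields
$$
|\hat J_U-\hat J_G|\le Cd^{-1/2}\min\Big(1,\frac1d\sum_{i\le N}\beta_i^2\Big).
$$

Finally,
$$
x^*-G=\sum_{i\le N}\frac{E_ix^*\omega_i}{1+x^*\omega_i}\ge(1-|u^*|)\sum_{i\le N}E_i\beta_i .
$$
Thus $\mathbb E_w(x^*-G)\ge\frac12\sum_{i\le N}\beta_i$, and (3) gives $\mathbb E\sum_{i\le N}\beta_i^2\le2b_1$. Jensen's inequality concludes the proof. ∎

## Appendix E. Proof of Theorem 4

### A. A backward martingale

Fix $A$. Let $S_m$ be the sum of the first $N+m$ terms $z_jz_j^*$, for independent $z_j\sim\mathcal{CN}(0,I_N)$. Regard $\Omega_m=A^{1/2}S_m^{-1}A^{1/2}$ as a positive definite operator on the range of $A$. Write $f_m(\Omega_m)$ for $\hat J_U$ when $d=m$.

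Given $S_{m+1},S_{m+2},\dots$, we have $S_m=S_{m+1}^{1/2}(I-uu^*)S_{m+1}^{1/2}$. Here $u$ consists of the first $N$ coordinates of a uniform unit vector in $\mathbb C^{N+m+1}$. So $(\Omega_m)$ is a Markov chain in decreasing $m$. Below any finite horizon it can be realized as
$$
\Omega_m=\Omega_{m+1}+ww^*,\qquad w=\Omega_{m+1}^{1/2}\,\xi/\sqrt\gamma,\qquad\gamma=\|\eta\|^2,\tag{13}
$$
with fresh standard complex Gaussian vectors $\xi\in\mathbb C^p$ and $\eta\in\mathbb C^{m+1}$ at each step.

Sufficiency, completeness and Theorem 1 imply $\mathbb E[f_m(\Omega_m)\mid S_{m+1}]=f_{m+1}(\Omega_{m+1})$. Therefore
$$
\Delta_m=f_m(\Omega_m)-f_{m+1}(\Omega_{m+1})
$$
are martingale differences, with $\mathbb E\Delta_m^2=v_m-v_{m+1}$. Since $v_m\to0$, we have $\hat J_U-J=\sum_{m\ge d}\Delta_m$ in $L^2$.

### B. Linearization of the increments

Let $m\ge d_0$, $n=m+1$ and $x=m+b_1$. Put
$$
\hat B=x\Omega_{m+1}(I+x\Omega_{m+1})^{-1},\quad\hat b_k=\operatorname{tr}\hat B^k,\quad Q=\xi^*\hat B\xi,\quad L_m=\frac{Q-\hat b_1\gamma/n}{n+\hat b_1}.
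$$
Given the past, $L_m$ is centered. Its second and third moments are
$$
\kappa_m=\frac{\hat b_2+\hat b_1^2/n}{(n+\hat b_1)^2}\le\frac1n,\qquad\mu_m=\frac{2(\hat b_3-\hat b_1^3/n^2)}{(n+\hat b_1)^3},
$$
and its fourth moment is at most $C\kappa_m^2$. Write $\bar\kappa_m=\mathbb E\kappa_m$.

*Concentration.* For a density proportional to $e^{-V}$ on an open convex set, with $V''\succ0$, the Brascamp–Lieb inequality [16] states that $\operatorname{Var}f\le\mathbb E\langle(V'')^{-1}\nabla f,\nabla f\rangle$. Apply it to $S_{m+1}$, for which $V(S)=\operatorname{tr}S-n\log\det S$. For a smooth symmetric function $f$ of the eigenvalues of $\Omega_{m+1}$, it gives
$$
\operatorname{Var}f\le\frac1n\,\mathbb E\sum_i(\omega_i\partial_if)^2 .
$$
Since $\sum_i|\omega_i\partial_i\hat b_k|\le k\hat b_k$, we have $\sum_i|\omega_i\partial_i\kappa_m|\le4\kappa_m$ and $\sum_i|\omega_i\partial_i\mu_m|\le C\kappa_m^{3/2}$. Taking $f=\kappa_m$ and then $f=\kappa_m^{3/2}$ gives $\|\kappa_m\|_3\le C\bar\kappa_m$. Hence
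$$
\|\kappa_m-\bar\kappa_m\|_2\le\frac{C\bar\kappa_m}{\sqrt m},\qquad\|\mu_m-\mathbb E\mu_m\|_2\le\frac{C\bar\kappa_m^{3/2}}{\sqrt m},\qquad\mathbb EL_m^4\le C\bar\kappa_m^2.\tag{14}
$$

*Comparison with a log-determinant.* By the envelope theorem,
$$
\partial_if_m=\mathbb E_w\Big[\frac{E_ix^*}{1+x^*\omega_i}\Big].
$$
This differs from $x/(1+x\omega_i)$ by a relative error of at most $\varepsilon$, where $\varepsilon^2=2\mathbb E_w(x^*/x-1)^2$. By (3) and Rosenthal's inequality, $\|\varepsilon\|_4^2\le C/m$ at the random point $\Omega_m$.

The gradient of a $C^1$ symmetric function of the eigenvalues is diagonal in the eigenbasis, with the partial derivatives as entries [18]. Put $R=x(I+x\Omega_m)^{-1}$ and $D=\nabla f_m(\Omega_m)-R$. Then $D\Omega_mD\preceq\varepsilon^2R\Omega_mR$.

Consider $F=f_m(\Omega_m)-\log\det(I+x\Omega_m)$ as a function of $(\xi,\eta)$. By (13) and the Sherman–Morrison formula,
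$$
\|\nabla F\|^2=\frac4\gamma\,w^*D\Omega_mDw\le4\varepsilon^2\,\frac{\xi^*\hat B^2\xi+Q^2/\gamma}{(\gamma+Q)^2}.
$$
The last fraction has conditional $L^2$ norm at most $C\kappa_m$, by the two facts of Appendix D. The Gaussian Poincaré inequality and the Cauchy–Schwarz inequality give
$$
\mathbb E\operatorname{Var}(F\mid\Omega_{m+1})\le C\bar\kappa_m/m .
$$

Next,
$$
\log\frac{\det(I+x\Omega_m)}{\det(I+x\Omega_{m+1})}=\log(1+Q/\gamma)=\log(1+\hat b_1/n)+\log(1+nL_m/\gamma).
$$
Use $|\log(1+y)-y|\le y^2\max(1,(1+y)^{-1})$ and the same moment bounds. They show that the last logarithm differs from $L_m$ by at most $C(\kappa_m+\sqrt{\kappa_m/n})\le C\sqrt{\kappa_m/n}$ in conditional $L^2$. Both $\Delta_m$ and $L_m$ are conditionally centered, so
$$
\mathbb E(\Delta_m-L_m)^2\le C\bar\kappa_m/m.\tag{15}
$$
For $d_0$ large this implies $\bar\kappa_m\le2\mathbb E\Delta_m^2$. By (11),
$$
\bar\kappa_m\le C\min(1,v_d)/m\qquad\text{for }m\ge d':=\max(d,d_0).\tag{16}
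$$

### C. The Wasserstein bound

Let $\lambda^2=C\min(1,v_d)/d'$, with $C$ as in (16). Fix a horizon $m_1$. Put
$$
U_l=\sum_{m=l}^{m_1-1}L_m,\qquad s_l^2=\mathbb EU_l^2,\qquad\mathcal D=\max_{d'\le l\le m_1}\mathcal W\big(U_l,\mathcal N(0,s_l^2)\big)<\infty .
$$
Fix $l<m_1$, a 1-Lipschitz function $h$, and $a\ge\lambda$. Let $h_m$ be the convolution of $h$ with $\mathcal N(0,\rho_m^2)$, where $\rho_m^2=a^2+\sum_{k=l}^{m-1}\bar\kappa_k$. Then $\|h_m^{(j)}\|_\infty\le C\rho_m^{1-j}$ for $j\le4$.

Let $\zeta$ be an independent standard normal variable. Up to an error of $2a$, the difference $\mathbb Eh(U_l)-\mathbb Eh(s_l\zeta)$ equals
$$
\sum_{m=l}^{m_1-1}\big[\mathbb Eh_m(U_{m+1}+L_m)-\mathbb Eh_m(U_{m+1}+\sqrt{\bar\kappa_m}\,\zeta)\big].
$$
Expand to third order and use (14). The $m$-th term is at most
$$
C\Big[\frac{\bar\kappa_m}{\sqrt m\,\rho_m}+\frac{\bar\kappa_m^2}{\rho_m^3}+\bar\kappa_m^{3/2}\,|\mathbb Eh_m'''(U_{m+1})|\Big]
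$$
in absolute value. Replacing $U_{m+1}$ by a Gaussian variable of the same variance gives
$$
|\mathbb Eh_m'''(U_{m+1})|\le C(s_l^{-2}+\mathcal D\rho_m^{-3}).
$$

Comparison with an integral gives $\sum_m\bar\kappa_m\rho_m^{-3}\le C/a$. On each dyadic block $[2^jl,2^{j+1}l)$,
$$
\sum\frac{\bar\kappa_m}{\rho_m}\le2\Big(\sum\bar\kappa_m\Big)^{1/2}\le C\min(1,v_d)^{1/2},
$$
so $\sum_m\bar\kappa_m/(\sqrt m\,\rho_m)\le C\lambda$. Altogether,
$$
\mathcal D\le Ca+C\mathcal D\lambda/a .
$$
Choosing $a$ to be a large multiple of $\lambda$ gives $\mathcal D\le C\lambda$.

By orthogonality, (15) and (16), we have $\|\sum_{m=d'}^{m_1-1}(\Delta_m-L_m)\|_2\le C\lambda$. By (11), the terms with $d\le m<d'$ also sum to at most $C\lambda$ in $L^2$. These replacements change standard deviations by at most $C\lambda$. Letting $m_1\to\infty$ yields
$$
\mathcal W\big(\hat J_U-J,\ \mathcal N(0,v_d)\big)\le C\sqrt{\min(1,v_d)/(d+1)} .
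$$
Lemma 2 and (12) give the same bound for $\hat J_G$. Dividing by $\sqrt{v_d}$ proves item 1. By (12), the resulting bound tends to zero whenever $d+b_1\to\infty$.

### D. Necessity

Suppose $d+b_1$ does not tend to infinity. Pass to a subsequence on which $d$ is constant and $b_1$ has a finite limit. Constants may now depend on this subsequence.

If $b_1\to0$, then eventually $J\le2b_1\le C\sqrt{v_d}$, by (12). Both estimators are nonnegative, so $(\hat J-J)/\sqrt{v_d}\ge-C$. This excludes a Gaussian limit.

If $b_1$ has a positive limit, then $v_d\le C$, and we show that the upper tail is too heavy. Use (13) with $m=d$. Let $\hat J_G^+$ and $\hat x$ be the G-estimator and its maximizer computed from $\Omega_{d+1}$. Define $\hat B,\hat b_1,Q$ as above with $x=\hat x$, so that $\hat x=d+1+\hat b_1$. Evaluating the objective for $\hat J_G$ at $\hat x$ gives
$$
\hat J_G\ge\hat J_G^++\log(Q/\hat x)-\log\gamma-1 .
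$$

By Theorem 1 and Chebyshev's inequality, $\hat J_G^+\ge J-C$ with probability at least $3/4$. In an eigenbasis of $A$, each $1/(S_{d+1}^{-1})_{ii}$ has law $\Gamma_{d+2}$. Convexity therefore gives
$$
\mathbb E[1/\operatorname{tr}\Omega_{d+1}]\le(d+2)/\operatorname{tr}A\le(d+2)/b_1 .
$$
Hence $\hat b_1\ge\operatorname{tr}\Omega_{d+1}/(1+\operatorname{tr}\Omega_{d+1})\ge c$ with probability at least $3/4$.

Conditionally on $\Omega_{d+1}$, the Paley–Zygmund inequality gives $\mathbb P(Q\ge\hat b_1/2)\ge1/8$. Independently, $\mathbb P(\gamma<e^{-z})\ge ce^{-(d+1)z}$ for $z>0$. Since $|\hat J_U-\hat J_G|\le1$, both estimators satisfy
$$
\mathbb P(\hat J-J>z-C)\ge c\,e^{-(d+1)z}\qquad\text{for all }z>0 .
$$
As $v_d\le C$, this is incompatible with a Gaussian limit. ∎
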